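# Certifying approximate singularities without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantzaflaris, Mourrain and Szanto gave a Newton iteration that converges quadratically to an exact singular root of a nearby polynomial system and certifies its multiplicity structure, provided that this structure is "regular". We remove the hypothesis. Our certificate succeeds near every isolated root, including those whose stratum of the punctual Hilbert scheme is singular or non-reduced. The perturbation is at most proportional to the error in the input. For square systems we also give a purely numerical test of polynomial size that isolates and counts a cluster of any singularity type and certifies quadratic convergence to its algebra.

## 1. Previous results and what is new

Let $f$ be a system of $N$ complex polynomials in $n$ variables, and let $\xi_0$ be an approximate singular root. Problem 1.1 of [MMS20] asks for a certified iteration converging quadratically to a point, a multiplicity structure, and a small perturbation of $f$ that has exactly this structure at this point.

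**Singular roots.** Li and Zhi [LZ] certify a singular root of a perturbed system, but not its full multiplicity structure in general. Hauenstein, Mourrain and Szanto [HMS] make the root and its structure a simple zero of an overdetermined system. Such zeros are certified for exact rational input in [AHS], by reconstructing a rational univariate representation.

The best result I know for inexact input is [MMS20, Theorem 6.1]. It requires a *regular basis* and a regular limit point, and it relies on a rational parametrization of a stratum of the punctual Hilbert scheme. The journal version [MMS23] also works under regularity conditions.

Regularity, as defined in [MMS20], already fails for $(xy,\ y^2-x^3)$; see Section 8. In general, Hilbert function strata can be arbitrarily singular [Er].

**Clusters of square systems.** Numerical criteria are known for double zeros [DS], for corank one [GLSY], and for zeros removed by one deflation step [LLZ]. Burr, Lee and Leykin [BLL] obtain exact counts for their "regular zeros of order $d$", and upper bounds more generally. They leave the remaining cases, and the approximation of clusters, for future work.

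Becker and Sagraloff [BS] count general clusters using multivariate resultants. Alonso and Lombardi [AL], following Alonso, Brachat and Mourrain, lift border bases by Hensel's lemma, starting from an exactly known singular system.

**New results.**

- Theorem 1 gives the conclusion of [MMS20, Theorem 6.1] with no regularity hypothesis, and proves that its tests succeed near *every* isolated root. It adds a separation radius and a linear bound on the perturbation.
- Corollary 2 certifies any isolated root of an integer system, with no perturbation, in polynomially many arithmetic operations.
- Theorem 3 isolates, counts and refines clusters of arbitrary type in square systems, using only Newton's method and singular values of matrices of polynomial size.

**Limits of the cost bounds.** They count arithmetic operations. Test (T4) below may need exponentially many digits; Theorem 3 has no such step. At singular points of the stratum, Theorem 1 uses an enlarged system, and I do not prove a polynomial bound on its size.

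## 2. Statements

### 2.1 Conventions

Vectors and tuples of matrices carry the maximum norm on their entries. Linear maps between such spaces carry the induced norm. Systems range over a space of polynomials of bounded degree, and $f_\xi(x)=f(\xi+x)$.

The *input size* consists of $n$, $N$, the multiplicity $r$, and the degree and number of terms of $f$. An *operation* is a real arithmetic operation, square root or comparison.

We use two standard tests.

**Newton test.** Let $F$ be square and let $J=DF(w_0)$ be invertible. Put $b=2\|J^{-1}F(w_0)\|$. Let $\omega$ bound the Lipschitz constant of $J^{-1}DF$ on the unit ball about $w_0$. The test passes, *with radius $b$*, if $b<1$ and $b\omega\le 1/2$. By Kantorovich's theorem, the Newton iterates then converge to a simple zero $w^*$, with
$$\|w_j-w^*\|\le 2^{1-2^j}b. \tag{1}$$

**Rank test.** A matrix function passes on a polydisc if its least singular value at the centre exceeds a Lipschitz bound for its variation there in spectral norm. It is then injective throughout the polydisc.

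All Lipschitz bounds are obtained by evaluating the defining expressions and their derivatives with absolute values. They have polynomial cost and are locally bounded in the data.

### 2.2 Multiplicity structures

Fix a set $B=\{x^{\beta_1}=1,\dots,x^{\beta_r}\}$ of monomials closed under division, with largest degree $o$. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb C^r$.

We evaluate polynomials on a tuple $M=(M_1,\dots,M_n)$ of matrices by the rule $M^\alpha=M_n^{\alpha_n}\cdots M_1^{\alpha_1}$. For $r\times r$ matrices, put
$$\mathcal M=\{M: M^{\beta_j}e_1=e_j\text{ for all }j\}.$$
This is an affine space. Indeed, the conditions say that $M_ke_j=e_i$ whenever $x^{\beta_i}=x_kx^{\beta_j}$ and $x_k$ is the last variable dividing $x^{\beta_i}$.

If $M\in\mathcal M$ commutes, then $I_M=\{h:h(M)e_1=0\}$ is an ideal. The quotient $\mathbb C[x]/I_M$ has basis $B$ and multiplication matrices $M$.

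Let $M(\mu)\in\mathcal M$ be the general tuple such that

- $M_ke_j=e_i$ whenever $x_kx^{\beta_j}=x^{\beta_i}$;
- $(M_k)_{ij}=0$ whenever $|\beta_i|\le|\beta_j|$.

Its free entries form a vector $\mu\in\mathbb C^m$, with $m\le nr^2$. Let $E(\mu)$ be the list of entries of the commutators $[M_k,M_l]$. These are integer polynomials of degree at most 2. They define a scheme $H_B$, which is an affine open part of a stratum of the punctual Hilbert scheme.

Write $\mathfrak m=(x_1,\dots,x_n)$. An isolated root $\zeta$ of $g$ has *type $B$* if, for every $t$, the monomials of $B$ of degree at most $t$ form a basis of $\mathbb C[x]/((g_\zeta)+\mathfrak m^{t+1})$. Every isolated root has a type: take the standard monomials for a local degree order.

The local algebra of $g_\zeta$ at $0$ then has multiplication matrices $M(v)$ for a unique $v\in H_B$. We call $v$ the *structure* of the root. The coordinates of $h\mapsto h_\zeta(M(v))e_1$ are the basis of the inverse system dual to $B$. Put
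$$\Phi_f(\xi,\mu)=\big(f_l(\xi+M(\mu))e_1\big)_{l\le N}\in\mathbb C^{N\times r}.$$

For $M\in\mathcal M$ and $p\in\mathbb C^n$, consider row vectors $\lambda_1,\dots,\lambda_n$ with $\lambda_ke_j=0$ whenever $x_kx^{\beta_j}\in B$. Set
$$\widehat M_k=\begin{pmatrix}M_k&0\\ \lambda_k&p_k\end{pmatrix}.$$
Let $K_f(M,p)$ be the linear map sending $\lambda$ to the rows
$$\lambda_k(M_l-p_l)-\lambda_l(M_k-p_k)\qquad(k<l)$$
and to the last coordinates of the vectors $f_l(\widehat M)e_1$. For $M=M(\mu)$ and $p=0$, this is the completeness matrix of [MMS20].

### 2.3 The main theorem

A *chart* consists of:

- a list $\widehat E\supseteq E$ of integer polynomials of degree at most 2, in $\ell$ variables $z$ that include $\mu$;
- a splitting of the variables $z=(u,y)\in\mathbb C^d\times\mathbb C^c$;
- a sublist $G\subseteq\widehat E$ of $c$ polynomials.

The chart is *valid at $z$* if $G(z)=0$, the matrix $\partial_yG(z)$ is invertible, and $\widehat E$ vanishes on $\{G=0\}$ near $z$.

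Let $H\ge1$ bound the sum of the absolute values of the coefficients of each member of $\widehat E$. At a point $z_0=(u_0,y_0)$ where $\partial_yG$ is invertible, put
$$\kappa=\max(1,\|\partial_yG(z_0)^{-1}\|),\qquad L=2H(1+\|z_0\|),\qquad \rho=\frac1{8\kappa L}.$$

Let $\Pi$ select $n+d$ entries of $\Phi_f$, and let $\Phi'_f$ be the remaining entries. Then $(G,\Pi\Phi_f)$ is a square system in $(\xi,z)$. For $R_+\ge0$, consider four tests.

- **(T1)** $(G,\Pi\Phi_f)$ passes the Newton test at $(\xi_0,z_0)$, with radius $b$.
- **(T2)** $K_{f_\xi}(M(\mu),p)$ passes the rank test on $\|(\xi,z)-(\xi_0,z_0)\|\le b$, $\|p\|\le R_+$.
- **(T3)** $b\le\rho^2$.
- **(T4)** The identity test of Section 5 accepts at $z_0$.

Test (T4) does not involve $f$. It consists of a prescribed number of Newton steps and one inequality.

**Theorem 1.**

**(a) Soundness.** Suppose that (T1)–(T4) hold for some chart. Then Newton's iteration converges at the rate (1) to a point $(\xi^*,z^*)$ with $\mu^*\in H_B$. Put
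$$\epsilon^*=\Phi_f(\xi^*,\mu^*),\qquad f_l^*=f_l-\sum_j\epsilon^*_{lj}(x-\xi^*)^{\beta_j}.$$
Then $\xi^*$ is an isolated root of $f^*$ of multiplicity exactly $r$, type $B$ and structure $\mu^*$. No other root of $f^*$ lies within $R_+$ of $\xi^*$, and
$$\|\epsilon^*\|\le\|\Phi'_f(\xi_0,\mu_0)\|+b\operatorname{Lip}(\Phi'_f).$$

**(b) Completeness.** Let $\zeta$ be any isolated root of any system $g$, with type $B$ and structure $v$. There exist a chart, a selection $\Pi$, a rational map $\mu\mapsto z(\mu)$ regular at $v$, and constants $R_+,C>0$ with the following property. For all $(f,\xi_0,\mu_0)$ close enough to $(g,\zeta,v)$, tests (T1)–(T4) hold with $z_0=z(\mu_0)$, and
$$\|\epsilon^*\|+\|\xi^*-\zeta\|+\|\mu^*-v\|\le C\|f-g\|.$$

**(c) Cost.** The tests, and each Newton step, take a number of operations polynomial in the input size, the size of the chart and $\log(\kappa L)$.

The chart in (b) has at most $\nu nr^2$ variables and $\nu n^2r^2$ polynomials, with $H\le2r\nu^4$, for an integer $\nu$ with these properties:

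1. $\nu=1$ if $H_B$ is smooth at $v$. This includes all roots whose Jacobian has kernel of dimension at most 2.
2. At a very general point of any component of $H_B$, $\nu$ is at most the multiplicity of $H_B$ at that point.
3. For each $B$, finitely many charts suffice for all $g$ and $\zeta$. Thus $\nu$ can be bounded in terms of $B$ alone.

Theorem 1 contains the regular case. The commutation equations selected in [MMS20] have an invertible block-triangular Jacobian minor at a regular point, and they imply the other equations nearby. They therefore form a valid chart with $\widehat E=E$, and (T1)–(T4) hold with $R_+=0$ at all sufficiently late iterates.

**Corollary 2.** Let $g$ have integer coefficients, and let $\zeta$ be any isolated root, with structure $v$. From a sufficiently good approximation of $(\zeta,v)$, one can certify the root and its structure for $g$ itself. The number of operations is polynomial in the input size and $\log(\kappa L)$, where $\kappa$ and $L$ belong to a quadratic system of polynomial size. There is no dependence on $\nu$.

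### 2.4 Square systems

Let $N=n$, and translate $\xi_0$ to the origin. On $\mathcal M$ define
$$F_f(M)=\big(([M_i,M_j])_{i<j},\ (f_l(M))_l\big).$$

Write an element of the target as $(C,W)$, with $C_{ji}=-C_{ij}$. Let $S_f(M)$ be the linear map sending $(C,W)$ to all the matrices
$$[M_i,C_{jk}]+[M_j,C_{ki}]+[M_k,C_{ij}],\qquad [M_i,W_l]-Df_l(M)(C_{i1},\dots,C_{in}).$$
Here $Df_l$ is the derivative of $M\mapsto f_l(M)$ on the space of all tuples.

Let $M^{(0)}=M(\mu_0)$, which need not commute. Let $\Theta$ be the Hermitian adjoint of $DF_f(M^{(0)})$, the derivative being taken along $\mathcal M$. Consider three tests.

- **(S1)** The square system $\Theta F_f$ passes the Newton test at $M^{(0)}$, with radius $b$.
- **(S2)** The stacked matrix $\binom{\Theta}{S_f(M)}$ passes the rank test on $\|M-M^{(0)}\|\le b$.
- **(S3)** $K_f(M,p)$ passes the rank test on $\|M-M^{(0)}\|\le b$, $\|p\|\le R_+$, where
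$$R_+>R_-:=r\big((\|M^{(0)}\|+b)^{o+1}-\|M^{(0)}\|^{o+1}\big)^{1/(o+1)}.$$

**Theorem 3.**

**(a)** If (S1)–(S3) hold, then $f$ has exactly $r$ zeros in $\|x\|\le R_+$, counted with multiplicity, and all lie in $\|x\|\le R_-$. Newton's iteration converges at the rate (1) to the multiplication matrices of the product of their local algebras.

**(b)** Let $\zeta$ be any isolated root of a square system $g$, with type $B$ and structure $v$. There is $R_+>0$ such that the tests hold for $f_{\xi_0}$ whenever $(f,\xi_0,\mu_0)$ is close enough to $(g,\zeta,v)$.

**(c)** The tests, and each Newton step, take a number of operations polynomial in the input size.

## 3. Two lemmas on multiplication matrices

**Lemma 4.** Let $M\in\mathcal M$ commute, and suppose $(f)\subseteq I_M$. Then $K_f(M,p)$ is injective if and only if $f$ generates $I_M$ in the local ring at $p$. Moreover, $K_f$ is unchanged when linear combinations of $B$ are added to the $f_l$.

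*Proof.* By Nakayama's lemma, $f$ fails to generate $I_M$ at $p$ exactly when there is an ideal $J$ with
$$(f)\subseteq J\subset I_M,\qquad I_M/J\cong\mathbb C[x]/\mathfrak m_p.$$

Given such a $J$, extend $B$ to a basis of $\mathbb C[x]/J$ by an element of $I_M\setminus J$. The multiplication matrices have the form $\widehat M$. They commute and satisfy $f(\widehat M)e_1=0$, so $\lambda\in\ker K_f(M,p)$. Since $e_1$ generates the module, $\lambda\ne0$.

Conversely, let $\lambda\neq0$ lie in the kernel. Then $\widehat M$ commutes and $f(\widehat M)e_1=0$. The normalization of $\lambda$ gives $\widehat M^{\beta_j}e_1=e_j$. Since $\lambda\ne0$, the vector $e_1$ also generates $e_{r+1}$. Its annihilator is an ideal $J$ as above.

The last assertion follows from $\widehat M^{\beta_j}e_1=e_j$. ∎

The first assertion of the next lemma is [HMS, Theorem 4.11]. We include a short proof.

**Lemma 5.** Let $0$ be a root of $g$ with type $B$ and structure $v$. Then $(E,\Phi_g)$ has injective derivative at $(0,v)$. Also, $F_g$ has injective derivative along $\mathcal M$ at $M(v)$.

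*Proof.* Let $A$ be the local algebra and let $O=\mathbb C[t]/(t^2)$. A kernel vector of either derivative gives a commuting tuple $X$ over $O$ that reduces to $M(v)$ and satisfies $g(X)e_1=0$.

The $X_k$ are nilpotent, and $e_1$ generates $O^r$ by Nakayama's lemma. Hence $h\mapsto h(X)e_1$ induces a surjection $A\otimes O\to O^r$. Both sides have dimension $2r$, so this is an isomorphism. Thus $X_k$ is conjugate to $M_k(v)$. If $X$ satisfies the equations of $\mathcal M$, the isomorphism sends $x^{\beta_j}$ to $e_j$, and so $X=M(v)$. This proves the second assertion.

For the first, $X=t\dot\xi+M(v+t\dot\mu)$. Taking traces gives $\dot\xi=0$. Then $X$ satisfies the equations of $\mathcal M$, so $\dot\mu=0$. ∎

## 4. Every structure lies on a valid chart

We deflate the equations of $H_B$ while keeping them quadratic. The idea is related to Lecerf's deflation [Le] and to isosingular sets [HW].

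**Proposition 6.** For each $v\in H_B$ there is a chart valid at a point $\hat v$ over $v$, such that $\ker D\widehat E(\hat v)$ projects injectively to the $\mu$-space. The point $\hat v$ is the value at $v$ of a rational map $z(\mu)$ regular at $v$. The chart has the size and properties stated in Theorem 1(c).

*Proof.* Start with $E_0=E$ and $v_0=v$. Suppose that $E_i$ and a zero $v_i$ have been constructed.

Let $c$ be the rank of $DE_i(v_i)$. Choose a splitting $(u,y)\in\mathbb C^d\times\mathbb C^c$ and $c$ equations $G\subseteq E_i$ with $\partial_yG(v_i)$ invertible. Write $v_i=(\bar u,\bar y)$. Near $v_i$, the set $\{G=0\}$ is a graph $y=\varphi(u)$. Put
$$\psi(u)=E_i(u,\varphi(u)).$$
If $\psi\equiv0$, stop: the chart is valid. This always happens when $d=0$.

Otherwise let $k$ be the order of $\psi$ at $\bar u$. The choice of $c$ gives $k\ge2$. A nonzero form of degree $k$ cannot vanish on all of $\{0,\dots,k\}^d$. So we can choose $a$ in this grid with $\partial_a^k\psi(\bar u)\ne0$.

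Let $E_{i+1}$ consist of the coefficients of $t^0,\dots,t^{k-1}$ in
$$E_i\big(u+at,\ y+y_1t+\dots+y_{k-1}t^{k-1}\big).$$
These are integer polynomials of degree at most 2 in $(u,y,y_1,\dots,y_{k-1})$, and they include $E_i$.

The equations coming from $G$ have a block-triangular Jacobian in $(y,y_1,\dots,y_{k-1})$, with diagonal blocks $\partial_yG$. They determine $y_1,\dots,y_{k-1}$ rationally from $(u,y)$. Locally they define the manifold
$$y=\varphi(u),\qquad y_j=\partial_a^j\varphi(u)/j!.$$
Let $v_{i+1}$ be its point with $u=\bar u$.

On this manifold, $E_{i+1}$ equals $(\partial_a^j\psi(u)/j!)_{j<k}$. This vanishes at $\bar u$, and its derivative there in the direction $a$ is nonzero. Therefore $\ker DE_{i+1}(v_{i+1})$ projects injectively into $\ker DE_i(v_i)$, and the image omits the vector $(a,\partial_a\varphi(\bar u))$.

The kernels thus embed in $\mathbb C^m$ as a strictly decreasing chain
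$$T_0\supsetneq T_1\supsetneq\cdots.$$
The construction stops after $s\le m$ steps, with orders $k_1,\dots,k_s$. Put $\widehat E=E_s$, $\hat v=v_s$ and $\nu=k_1\cdots k_s$.

A step of order $k$ multiplies the numbers of variables and equations by at most $k$. It multiplies $H$ by at most $(k+1)^2\le k^4$, and initially $H\le2r$. This gives the size bounds.

*Property 1.* If $H_B$ is smooth at $v$, it coincides locally with the first manifold $\{G=0\}$. Hence $s=0$.

Now suppose that the root has embedding dimension at most 2. The commuting tuples in $\mathcal M$ form an open subscheme $U$ of $\operatorname{Hilb}^r(\mathbb C^n)$. Scaling the variables acts on $(M_k)_{ij}$ with weight $|\beta_i|-|\beta_j|-1$, and $H_B$ is cut out in $U$ by the entries of negative weight. The orbit of $v$ tends to a fixed point $v^\circ$, which is a subscheme of a plane.

By Fogarty's theorem [Fo], $\operatorname{Hilb}^r(\mathbb C^2)$ is smooth and irreducible of dimension $2r$. Each further ambient variable adds $r$ to the tangent dimension. So $v^\circ$ is smoothable with tangent dimension $nr$, and $U$ is smooth there.

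Choose local parameters of $U$ at $v^\circ$ that are homogeneous for the scaling. Those of negative weight generate the ideal of $H_B$, since every monomial of negative weight contains one of them. Thus $H_B$ is smooth at $v^\circ$, and by scaling at $v$. This is the usual argument of Białynicki-Birula.

*Property 2.* A solution of $E_i$ over a ring $O$ gives a solution of $E_{i-1}$ over $O[t_i]/(t_i^{k_i})$. Starting from the final smooth germ, of dimension $d$, we obtain a local homomorphism
$$\widehat{\mathcal O}_{H_B,v}\longrightarrow \mathbb C[[u_1,\dots,u_d]][t_1,\dots,t_s]/(t_1^{k_1},\dots,t_s^{k_s}).$$
On tangent spaces, the $u$-directions map isomorphically to $T_s$, and the $t_i$-direction maps into $T_{i-1}\setminus T_i$. The tangent map is therefore injective, so the homomorphism is surjective. Hence $d\le\dim_vH_B$, and in case of equality $\nu\le\operatorname{mult}_vH_B$.

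There are only countably many charts. So a very general point of a component is not in the image of any valid chart of smaller dimension, and equality holds there.

*Property 3.* Fix a finite sequence of choices of splittings, sublists, orders and directions. The set of $v$ for which it is a legal run is constructible. Indeed, the intermediate conditions concern finitely many rational functions. Final validity says that the unique component of $\{G=0\}$ through $\hat v$ lies in $\{\widehat E=0\}$.

These countably many constructible sets cover $H_B$. An irreducible complex variety is not a countable union of proper subvarieties. Noetherian induction now gives a finite subcover. ∎

In practice $v$ is unknown. Each decision above is either the identity test below or a test of whether a rational function vanishes at $v$. Thresholding at $\mu_0$ reproduces the latter decisions when the tolerance is small enough and $\mu_0$ is close enough to $v$. As in [MMS20], soundness does not depend on these decisions being right.

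## 5. The identity test

This section applies to any list $\widehat E$ of integer polynomials of degree at most 2 in $\ell\ge1$ variables. We keep the notation $G,H,\kappa,L,\rho$ and assume
$$\|G(z_0)\|\le L\rho^2. \tag{2}$$
On the unit ball about $z_0$, both $\|D\widehat E\|$ and the Lipschitz constant of $D\widehat E$ are at most $L$.

**Lemma 7.** In the box $\|u-u_0\|\le\rho^2$, $\|y-y_0\|\le\rho$, the set $\{G=0\}$ is the graph of a holomorphic map $\varphi$. Put $\psi(u)=\widehat E(u,\varphi(u))$. For each such $u$, the Newton iterates $y_j$ of $G(u,\cdot)$ starting at $y_0$ satisfy
$$\|\widehat E(u,y_j)-\psi(u)\|\le2^{-2^j}.$$

*Proof.* In the box, the map $y\mapsto y-\partial_yG(z_0)^{-1}G(u,y)$ has Lipschitz constant at most $\kappa L\rho=1/8$. It moves $y_0$ by at most $2\kappa L\rho^2=\rho/4$. It therefore has a unique fixed point $\varphi(u)$, which lies within $\rho/3$ of $y_0$. Also $\|\partial_yG^{-1}\|\le2\kappa$ in the box, so $\varphi$ is holomorphic.

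The errors $\delta_j=\|y_j-\varphi(u)\|$ satisfy $\delta_{j+1}\le\kappa L\delta_j^2$ and $\kappa L\delta_0\le1/24$. By induction the iterates stay in the box, and $L\delta_j\le24^{-2^j}$. ∎

Let $q$ be the least power of two with $q\ge4/\rho^2$. Choose $a\in\mathbb Z[i]^d$ with $\|qu_0-a\|\le1$. Then $2H\le q$ and $\|a\|+1\le q^2$.

Let $D$ be the least power of two with $D\ge2(2\ell+2)^\ell$. Define
$$T=q^{3(\ell+1)D},\qquad \eta=\frac1{2T},\qquad\theta=\eta^{D^d},$$
$$s^\circ=(\eta,\eta^D,\dots,\eta^{D^{d-1}}),\qquad w=\frac{a+s^\circ}{q}.$$
Note that $\|w-u_0\|\le\rho^2/2$.

**Identity test.** Take the least $j$ with $2^{-2^j}\le\theta/3$. Run $j$ Newton steps for $G(w,\cdot)$ from $y_0$. Accept if and only if $\|\widehat E(w,y_j)\|\le\theta/2$.

The point $w$ follows the idea of the Witness Theorem in [BCSS]. Combining Newton's method with a separation bound goes back at least to [Ti]; see [HS] for overdetermined systems and [BCNSW] for formal power series.

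**Proposition 8.** The test accepts if and only if $\psi\equiv0$. It uses $O(\ell^2\log(2\ell)+\log\log q)$ Newton steps.

*Proof.* By Lemma 7, correctness follows once we show that every component $\psi_1\not\equiv0$ of $\psi$ satisfies $|\psi_1(w)|\ge\theta$. Let $h\in\widehat E$ be the corresponding polynomial. Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients.

*Step 1: an algebraic relation.* We seek a nonzero integer polynomial $P$, of degree less than $D$ in each of its $\ell+1$ variables, with
$$P(u,G(u,y),h(u,y))=0.$$
This is a linear system in $U=D^{\ell+1}$ unknowns. It has at most $(2(\ell+1)D)^\ell\le U/2$ equations, with integer coefficients bounded by $A=H^{(\ell+1)D}$.

Siegel's lemma says that such a system has a nonzero integer solution with entries bounded by $UA$. Since $D^2\le2^D$,
$$\|P\|_1\le U^2A\le(2H)^{(\ell+1)D}\le q^{(\ell+1)D}.$$

*Step 2: restriction to the graph.* The functions $(u,G)$ are local holomorphic coordinates at $(u_0,\varphi(u_0))$. Divide the relation by the largest power of $G_1$ that divides $P$. The relation persists by continuity, and we may then set $G_1=0$. Repeat this with $G_2,\dots,G_c$.

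We obtain a nonzero polynomial $P_1(u,t)$ with $P_1(u,\psi_1(u))=0$ near $u_0$, and hence on the whole polydisc. Since $\psi_1\not\equiv0$, we may divide by a power of $t$ and assume $P_1(u,0)\not\equiv0$. These operations increase neither the degrees nor the norm.

*Step 3: evaluation.* Put $P_2(s,t)=q^{dD}P_1((a+s)/q,t)$. It has Gaussian integer coefficients, and
$$\|P_2\|_1\le q^{2dD}\|P\|_1\le T.$$

Distinct monomials of $P_2(s,0)$ become distinct powers of $\eta$ at $s=s^\circ$, with exponents below $D^d$. If $k$ is the least exponent that occurs, then
$$|P_2(s^\circ,0)|\ge\eta^k(1-T\eta)\ge\tfrac12\eta^{D^d-1}=T\theta.$$

If $|\psi_1(w)|>1$ we are done. Otherwise $P_2(s^\circ,\psi_1(w))=0$ gives $|P_2(s^\circ,0)|\le T|\psi_1(w)|$. Hence $|\psi_1(w)|\ge\theta$.

Finally, $\log_2(1/\theta)=D^d\log_2(2T)$ gives the bound on $j$. The numbers $T$, $s^\circ$ and $\theta$ are computed by repeated squaring, and $a$ by bisection. This takes a number of operations polynomial in $\ell$ and $\log q$. ∎

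## 6. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** By (T1), the iterates converge at the rate (1), with $G(z^*)=0$ and $\|z^*-z_0\|\le b$. By (T3), $\|G(z_0)\|\le Lb\le L\rho^2$. So (2) holds, and $z^*$ lies on the graph of Lemma 7. By (T4) and Proposition 8, $\widehat E(z^*)=0$. Hence $\mu^*\in H_B$.

Put $M=M(\mu^*)$. Since $M^{\beta_j}e_1=e_j$, the definition of $\epsilon^*$ gives $(f^*_{\xi^*})\subseteq I_M$. By (T2) and both assertions of Lemma 4, these ideals agree locally at every $p$ with $\|p\|\le R_+$.

The $M_k$ are nilpotent, so $I_M$ is supported at $0$, with colength $r$. In $\mathbb C[x]/I_M$, the ideal $\mathfrak m^{t+1}$ is spanned by the monomials of $B$ of degree greater than $t$. So the root has type $B$ and structure $\mu^*$.

The selected entries of $\epsilon^*$ vanish. The Lipschitz bound for the others gives the stated inequality.

**Theorem 1(b).** Take the chart of Proposition 6. We claim that $(G,\Phi_g)$ has injective derivative at $(\zeta,\hat v)$.

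Let $(\dot\xi,\dot z)$ lie in its kernel. Validity of the chart gives $D\widehat E(\hat v)\dot z=0$, and so $DE(v)\dot\mu=0$. Lemma 5 gives $\dot\xi=0$ and $\dot\mu=0$. Proposition 6 then gives $\dot z=0$.

The rows of $DG$ are independent. They can therefore be completed to an invertible matrix by $n+d$ rows of $D\Phi_g$. This defines $\Pi$.

Now let $(f,\xi_0,\mu_0)\to(g,\zeta,v)$. Then $z_0\to\hat v$ and $b\to0$. All Lipschitz bounds stay bounded, and $\rho$ stays bounded below. So (T1) and (T3) eventually hold.

By Lemma 4, $K_{g_\zeta}(M(v),0)$ is injective. So (T2) eventually holds for a fixed small $R_+>0$.

Eventually $\hat v$ lies in the interior of the box of Lemma 7. Then $\psi$ vanishes on an open set, hence identically, and (T4) holds.

By the implicit function theorem, the square system has a unique zero near $(\zeta,\hat v)$, and this zero is holomorphic in $f$. It is the Newton limit. Thus $(\xi^*,\mu^*,\epsilon^*)$ is holomorphic in $f$, and it equals $(\zeta,v,0)$ at $f=g$. The linear bound follows.

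**Theorem 1(c).** Tests (T1)–(T3) consist of evaluation and linear algebra of polynomial size. Propositions 6 and 8 give the rest. ∎

**Corollary 2.** Take a straight-line program of polynomial length for $\Phi_g$. Introduce one variable and one equation for each gate. Together with $E$ and the output equations, this gives an integer system $\widehat E$ of degree at most 2 and polynomial size.

By Lemma 5, its derivative is injective at the point over $(\zeta,v)$. Choose a square subsystem $G$ with invertible derivative there, so that $d=0$. Near this point, the Newton test for $G$ and tests (T2) and (T3) pass. Proposition 8 certifies that all of $\widehat E$ vanishes at the limit. Lemma 4 then certifies the local algebra of $g$. ∎

## 7. Proof of Theorem 3

Taking the commutator with $M_i$ is a derivation. This fact and the Jacobi identity give, for *every* $f$ and $M$,
$$S_f(M)F_f(M)=0. \tag{3}$$
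We show that these identities account for all the surplus equations. Using exactness in this way is a standard device of deformation theory, as in the work of Nijenhuis and Richardson. The complex in the proof is part of Tate's resolution [Ta].

**Proposition 9.** Let $0$ be an isolated root of a square system $g$, with type $B$ and multiplication matrices $\bar M$. Then
$$\ker S_g(\bar M)=DF_g(\bar M)(T\mathcal M),$$
where $T\mathcal M$ is the space of directions of $\mathcal M$.

*Proof.* Differentiating (3) gives the inclusion $\supseteq$. We prove the other inclusion in three steps.

*Step 1: removing the normalization.* For any tuple $M$ near $\bar M$, let $\Gamma$ be the matrix with columns $M^{\beta_j}e_1$. Then $\Gamma e_1=e_1$, so $\Gamma^{-1}M\Gamma\in\mathcal M$. Moreover,
$$F_g(\Gamma^{-1}M\Gamma)=\Gamma^{-1}F_g(M)\Gamma.$$
Differentiate at $\bar M$, where $\Gamma=1$ and $F_g=0$. It follows that $DF_g(\bar M)$ has the same image on $T\mathcal M$ as on all tuples.

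*Step 2: identifying the complex.* Let $A=\mathbb C[[x]]/(g)$ and $\Lambda=A\otimes A$. Write $x$ and $x'$ for the variables in the two factors. They act on $\operatorname{End}_{\mathbb C}A$ by left and right multiplication by $\bar M$.

The algebra $A$ is an Artinian complete intersection, so $A\cong A^*$ as an $A$-module. Hence $\operatorname{End}_{\mathbb C}A=A\otimes A^*\cong\Lambda^*$ is an injective $\Lambda$-module.

Put $w_i=x_i-x_i'$, so that $[\bar M_i,V]=w_iV$. The product rule and telescoping give polynomials $\Delta_{lj}(x,x')$ with
$$Dg_l(\bar M)(V)=\sum_j\Delta_{lj}V_j,\qquad g_l(x)-g_l(x')=\sum_j\Delta_{lj}w_j.$$

Let $(\mathcal K,\partial)$ be the Koszul complex of $w$ over $\Lambda$, with generators $t_i$ and $\partial t_i=w_i$. Put $\gamma_l=\sum_j\Delta_{lj}t_j$. Consider the complex
$$\mathcal K_3\oplus\bigoplus_l\mathcal K_1s_l\ \longrightarrow\ \mathcal K_2\oplus\bigoplus_l\Lambda s_l\ \longrightarrow\ \mathcal K_1, \tag{4}$$
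where the $s_l$ are new generators and
$$\partial s_l=\gamma_l,\qquad \partial(\tau s_l)=(\partial\tau)s_l-\tau\wedge\gamma_l\quad(\tau\in\mathcal K_1).$$

Applying $\operatorname{Hom}_\Lambda(-,\operatorname{End}_{\mathbb C}A)$ to (4) gives $DF_g(\bar M)$ on all tuples, followed by $S_g(\bar M)$. By injectivity of the module, it suffices to prove that (4) is exact.

*Step 3: exactness.* Work over $\widetilde\Lambda=A[[x]]$, with $x'\in A$, so that $\Lambda=\widetilde\Lambda/(g(x))$. Both $w$ and $g(x)$ are regular sequences in $\widetilde\Lambda$. For $w$ this holds because the $x_i'$ are nilpotent. For $g(x)$ it holds because $\widetilde\Lambda$ is free over $\mathbb C[[x]]$. In the Koszul complex over $\widetilde\Lambda$ we have $\partial\gamma_l=g_l$.

Lift a cycle $\omega+\sum_la_ls_l$ of (4). Then there are $\tau_l$ of degree one with
$$\partial\omega+\sum_la_l\gamma_l=\sum_lg_l\tau_l.$$
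Applying $\partial$ gives $\sum_lg_l(a_l-\partial\tau_l)=0$. Since $g$ is regular,
$$a_l-\partial\tau_l=\sum_kc_{kl}g_k\qquad\text{with }c_{kl}=-c_{lk}.$$

Set
$$\sigma_l=\tau_l+\tfrac12\sum_kc_{kl}\gamma_k,\qquad\omega'=\omega+\sum_l\sigma_l\wedge\gamma_l.$$
Then
$$\partial\omega'=-\sum_{k,l}c_{kl}g_k\gamma_l+\tfrac12\sum_{k,l}c_{kl}(g_k\gamma_l-g_l\gamma_k)=0.$$
Since $w$ is regular, $\omega'$ is a Koszul boundary. Modulo $(g)$ we have $\partial\sigma_l=a_l$, and therefore
$$\omega+\sum_la_ls_l=\omega'+\partial\Big(\sum_l\sigma_ls_l\Big).$$
This is a boundary in (4). ∎

**Theorem 3(a).** By (S1), the iteration converges to a tuple $M^*$ with $\Theta F_f(M^*)=0$ and $\|M^*-M^{(0)}\|\le b$. By (3), also $S_f(M^*)F_f(M^*)=0$. So (S2) forces $F_f(M^*)=0$. Thus $M^*$ commutes and $(f)\subseteq I_{M^*}$.

Each $M^{(0)}_k$ raises degrees, so its $(o+1)$-st power is zero. Expand $(M_k^*)^{o+1}$ about $M^{(0)}_k$. Its operator norm is at most $R_-^{o+1}$. Hence the zeros of $I_{M^*}$, which are the joint eigenvalues of $M^*$, lie in $\|x\|\le R_-$.

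By (S3) and Lemma 4, $f$ generates $I_{M^*}$ at every point of $\|x\|\le R_+$. This ideal has colength $r$, which proves (a).

**Theorem 3(b).** At the exact data, $DF$ is injective by Lemma 5, so $\Theta\,DF$ is invertible. By Proposition 9, a vector killed by $S$ has the form $DF\,V$ with $V\in T\mathcal M$. If $\Theta$ also kills it, then $V=0$. So the matrix in (S2) is injective. The matrix in (S3) is injective at $p=0$ by Lemma 4.

These conditions are open. As $(f,\xi_0,\mu_0)\to(g,\zeta,v)$, both $b$ and $R_-$ tend to zero, while the Lipschitz bounds stay bounded. All three tests therefore pass for a fixed small $R_+>0$.

**Theorem 3(c).** All the matrices involved have $O(n^3r^2)$ rows and columns, and their entries are evaluated at polynomial cost. ∎

## 8. Roots outside the earlier theorem

Regularity of $B$ in [MMS20, Definitions 3.4 and 4.3] requires that a *general* point of the stratum constructed in degree $t-1$ extend to degree $t$. When $B$ contains all the variables, the stratum in degree 2 is an open subset of a Grassmannian of spaces of quadrics.

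**A plane root of multiplicity five.** The system $(xy,\ y^2-x^3)$ has local Hilbert function $(1,2,1,1)$. Two general binary quadrics generate all cubics, so a general point in degree 2 does not extend. This root has no regular basis. Theorem 1 covers it with $\nu=1$.

**The benchmark cmbs1.** For $(x^3-yz,\ y^3-xz,\ z^3-xy)$, the ideal of initial forms agrees with $(xy,xz,yz)$ through degree 3. So the Hilbert function begins $(1,3,3,3)$. Three general ternary quadrics leave a quotient of dimension only 1 in degree 3. Again there is no regular basis, while Theorems 1 and 3 both apply.

**A singular stratum.** Take
$$B=\{1,x,y,z,x^2,y^2,x^3\},\qquad g=(xy,xz,yz,z^2,y^3,x^4),$$
so that $v=0$. The scheme $H_B$ contains the line given by $y\cdot y^2=t\,x^3$ and the line given by $z\cdot z=s\,y^2$, with all other free entries zero.

The coefficient of $x^3$ in $[M_y,M_z]$ applied to the basis element $z$ is a homogeneous quadric in $E$. On the plane spanned by the two lines it equals $st$. If $H_B$ were smooth at $0$, this quadric would vanish on the tangent space, which contains that plane. Hence $H_B$ is singular at $0$.

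At this root, no subsystem of the commutation equations with independent gradients implies the others. An enlargement such as that of Proposition 6 is therefore necessary.
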